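# The Full Spectral Correlation between Hamiltonians with Non-Gaussian Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hamiltonians $H_a=H_{0a}+s_a\varphi$ drawn from the trace class, with uniformly convex potentials and any strength of coupling. We prove that the mutual information between their complete spectra has a finite large $N$ limit, and that the smoothed correlation function determines the joint law of all the eigenvalues relative to the product of its marginals. The main step is a bound, independent of $N$ and of optimal order in the condition number, for every invariant ensemble whose action has Hessian between $N$ and $LN$. We also show that the Gaussian form of the smoothed correlation does not extend to the trace class.

---

Brézin and Zee [1] computed the smoothed correlation between the spectra of two $N\times N$ Hermitian matrices $H_a=H_{0a}+s_a\varphi$ with Gaussian ingredients. Put

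$$\mathcal C_{ab}(z,w)=\lim_{N\to\infty}\operatorname{Cov}\big(\operatorname{tr}\log(1-H_a/z),\ \operatorname{tr}\log(1-H_b/w)\big),$$

understood as a power series in $1/z$ and $1/w$. Their connected Green's function is $N^{-2}\partial_z\partial_w\mathcal C_{12}$, and their result reads

$$\mathcal C_{12}(z,w)=-\log\big(1-e^{-u}J_1(z)J_2(w)\big).\tag{1}$$

For a spectrum filling $[c-2r,c+2r]$, the function $J$ is the solution of $z=c+r(J+1/J)$ that vanishes at infinity. Apart from the endpoints, the distribution enters only through $u$. They conjectured that (1) persists in the trace class, where the quadratic actions are replaced by general potentials.

The smoothed correlation has since been studied for two coupled matrices [2], for weakly coupled multi-matrix models [3], and for sums of independent invariant matrices [4]. Large $N$ expansions for convex potentials close enough to a quadratic are given in [5]. At short distances, the correlations of Simons and Altshuler [6] appear when the two Hamiltonians nearly coincide. Kolupaiev [7] proved, for Wigner-type pairs and their linear filterings, that correlation functions of fixed order in the bulk factorize once the entries are decorrelated by $N^{-1+\varepsilon}$. The work closest to ours is that of Figalli and Guionnet [8]. They describe the joint law of all eigenvalues of an invariant several-matrix model when the interaction is sufficiently small, by expanding the integral over eigenvectors.

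The present paper differs from these in treating all the eigenvalues at once with no small parameter. Formula (1) concerns smooth sums over the spectrum. It leaves open whether the fine structure of one spectrum says something further about the other, and the matrices themselves share an amount of information of order $N^2$. We show that it says nothing further. For Gaussian matrices one can approach this question through Hermite expansions. Those are unavailable in the trace class, and we use instead a self-improving inequality for the information. We never evaluate the integral over eigenvectors.

We first fix notation and state the results. Hermitian matrices carry the Euclidean norm $|A|^2=\operatorname{tr}A^2$, and $\|\cdot\|$ is the operator norm. Let $(H_1,\dots,H_m)$ have a density $e^{-\Phi}$, with $\Phi\in C^2$ invariant under simultaneous unitary conjugation and

$$N\le\nabla^2\Phi\le LN.\tag{2}$$

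The lower constant can always be normalized to one by rescaling. Let $\lambda^a\in\mathbb R^N$ be the increasing list of eigenvalues of $H_a$. Write $\Lambda=(\lambda^1,\dots,\lambda^m)$, and let $\Lambda_{-a}$ be the same list without $\lambda^a$. Let $\nu_N$ be the law of $\Lambda$ and $\nu_N^\otimes$ the product of its $m$ marginals. With $D$ the relative entropy, the total correlation of the spectra is

$$\mathcal T_N=\mathcal T(\Lambda)=D(\nu_N\,\|\,\nu_N^\otimes).$$

For $m=2$ this is the mutual information $I(\lambda^1;\lambda^2)$.

**Theorem 1.** *For every $m$ and $\varepsilon\in(0,1)$ there is a constant $C$ such that (2) and $L\le N^{1-\varepsilon}$ imply*

$$\mathcal T_N\le CL.$$

We shall see that the order $L$ cannot be improved. To identify the limit, put $\chi^a_{k,N}=\operatorname{tr}H_a^k-\mathbb E\operatorname{tr}H_a^k$. Suppose these variables converge jointly in law to a centered Gaussian family $\chi^a_k$, whose covariance is the smoothed correlation. Consider the $m$ vectors $(\chi^a_k)_{k\le K}$. Let $\mathcal T^{(K)}$ be their total correlation, and let $r_K$ be the density of their joint law relative to the product of their laws. When $\mathcal T^{(K)}$ is finite, $r_K$ is the exponential of a quadratic polynomial. Set $r_{K,M}=\max(M^{-1},\min(r_K,M))$, and define a probability measure on the spectra by

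$$d\nu_N^{K,M}\ \propto\ r_{K,M}(\chi_N)\,d\nu_N^\otimes .$$

**Theorem 2.** *Assume (2) with $L$ fixed, $\mathbb E\operatorname{tr}H_a=O(N)$, and the convergence just described. Then $\mathcal T_\infty=\lim_K\mathcal T^{(K)}$ is finite, and*

$$\lim_{N\to\infty}\mathcal T_N=\mathcal T_\infty,\qquad 
\lim_{M\to\infty}\lim_{N\to\infty}D(\nu_N\,\|\,\nu_N^{K,M})=\mathcal T_\infty-\mathcal T^{(K)}.\tag{3}$$

The last expression tends to zero with $K$. By Pinsker's inequality, $\nu_N$ is therefore approximated in total variation by independent spectra reweighted with a Gaussian factor in finitely many moments. For $m=2$,

$$\mathcal T_\infty=-\tfrac12\sum_j\log(1-\sigma_j^2),\tag{4}$$

where the $\sigma_j$ are the canonical correlations between the families $\chi^1$ and $\chi^2$.

The trace class version of the ensemble of [1] is

$$P(H_{01},H_{02},\varphi)\propto\exp\Big(-N\operatorname{tr}\big[V_1(H_{01})+V_2(H_{02})+V(\varphi)+\tfrac{\mu^2}{2}(H_{01}-H_{02})^2\big]\Big).\tag{5}$$

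We allow $\mu=\infty$, meaning $H_{01}=H_{02}$, and in that case require $s_1\ne s_2$.

**Theorem 3.** *Let $V_1,V_2,V$ be smooth, with second derivatives bounded below by a positive constant. For all $\mu\in[0,\infty]$ and $s_1,s_2$, the $\chi^a_{k,N}$ converge to a Gaussian family, and (3) and (4) hold.*

The proofs use three known results.

(i) *Convexity inequalities* [9, 10]. Let $\pi=e^{-U}$ be a probability measure on a convex open set, with $U-\frac12\langle x,Qx\rangle$ convex and $Q>0$. Then
$$D(\nu\|\pi)\le\tfrac12\mathbb E_\nu\big\langle\nabla\log\tfrac{d\nu}{d\pi},\,Q^{-1}\nabla\log\tfrac{d\nu}{d\pi}\big\rangle .$$
The Poincaré inequality and Gaussian concentration follow. For $U\in C^2$ one also has $\operatorname{Var}f\le\mathbb E\langle\nabla f,(\nabla^2U)^{-1}\nabla f\rangle$. Two-sided bounds on $\nabla^2U$ pass to marginals. In particular $H_a$ has a density $e^{-\Phi_a}$ with $\Phi_a$ satisfying (2).

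(ii) *Caffarelli's theorem* [11]. The optimal transport map from $e^{-U}$ to $e^{-U'}$ is $\sqrt{A/B}$-Lipschitz if $\nabla^2U\le A$ and $\nabla^2U'\ge B>0$.

(iii) *Rigidity* [12]. Let $\gamma_i$ be the $i/N$ quantile of the semicircle law on $[-2,2]$. Put $\hat\imath=\min(i,N+1-i)$ and $\epsilon_i=N^{\delta-2/3}\hat\imath^{-1/3}$, for a fixed $\delta>0$. The eigenvalues $g_i$ of the GUE $e^{-N|G|^2/2}$ satisfy $|g_i-\gamma_i|\le\epsilon_i$ for all $i$, outside an event of probability $O(N^{-p})$ for every $p$.

In the proof of Theorem 1 the constants $c,C$ depend only on $m$ and $\varepsilon$. We round $L$ up to an integer and set $\delta=\varepsilon/24$ and $n_0=N^{1-\varepsilon/4}$.

We start with a single spectrum $\lambda=\lambda^a$. Its law is $\pi\propto e^{-\Psi}$ on $x_1<\dots<x_N$, where

$$\Psi(x)=\Phi_a(\operatorname{diag}x)-2\sum_{i<j}\log(x_j-x_i).$$

The logarithms make $\Psi$ very convex in rapidly oscillating directions, provided the gaps are not too large. To bound the gaps, let $T$ be the optimal map from the GUE to the law of $H_a$. By uniqueness it commutes with unitary conjugation. It therefore sends diagonal matrices to diagonal matrices and commutes with permutations of their entries. Compare a diagonal matrix with the one obtained by exchanging entries $i$ and $j$. Monotonicity of $T$, together with (ii) for $T$ and for $T^{-1}$, gives a coupling in which

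$$L^{-1/2}(g_j-g_i)\le\lambda_j-\lambda_i\le g_j-g_i\qquad(i<j).\tag{6}$$

Put $d_{ij}=\gamma_j-\gamma_i+\epsilon_i+\epsilon_j\ge1/N$. By (iii), the event $\Omega$ that $\lambda_j-\lambda_i\le d_{ij}$ for all $i<j$ has probability $1-O(N^{-p})$. Define

$$\langle v,Qv\rangle=N|v|^2+2\sum_{i<j}\frac{(v_j-v_i)^2}{d_{ij}^2},\qquad
\Theta(x)=\sum_{i<j}\frac{(x_j-x_i-d_{ij})_+^2}{d_{ij}^2}.$$

Then $\nabla^2\Psi\ge Q$ on $\Omega$, and $\Psi+\Theta-\frac12\langle x,Qx\rangle$ is convex everywhere. Since $\Theta$ vanishes on $\Omega$, (6) also gives $\mathbb E|\nabla\Theta(\lambda)|^2\le C$. Adding such a convex term follows the local relaxation method of [13]. Gaining convexity by controlling a few averages, as we do next, is an idea of [14].

Let $q_1\le\dots\le q_N$ be the eigenvalues of $Q$, with orthonormal eigenvectors $v_k$. Let $P_n$ project on the first $\min(n,N)$ of them.

**Lemma 1.** *For large $N$ and every $n\le n_0$ there is an orthogonal projection $\Pi_n$, of rank at most $Cn$, with $Q\ge cNn(1-\Pi_n)$. Consequently, for all $N$, $q_k\ge cN\min(k,n_0)$.*

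*Proof.* Write $\gamma_i=-2\cos\vartheta_i$. For $1\le h\le n$ let $B_h$ be the set of $i$ with $(h-1)\pi/n<\vartheta_i\le h\pi/n$. Put $\hat h=\min(h,n+1-h)$ and $N_h=N\hat h^2/n^3$. The semicircle density in the angle is $\frac2\pi\sin^2\vartheta$, so $cN_h-1\le|B_h|\le CN_h+1$. The $\gamma_i$ in $B_h$ differ by at most $C\hat h/n^2$.

Suppose $N_h\ge N^{2\delta}$. For $i\in B_h$ we use $\hat\imath\ge1$ if $\hat h=1$, and $\hat\imath\ge cN\hat h^3/n^3$ otherwise. In both cases

$$\epsilon_i\le CN^\delta N_h^{-2/3}\,\hat h/n^2\le C\hat h/n^2.$$

Thus $d_{ij}\le C\hat h/n^2$ inside the block. If $\bar v$ is the average of $v$ over the block, then

$$\sum_{i<j\in B_h}\frac{(v_j-v_i)^2}{d_{ij}^2}\ge\frac{c\,|B_h|\,n^4}{\hat h^2}\sum_{i\in B_h}(v_i-\bar v)^2\ge cNn\sum_{i\in B_h}(v_i-\bar v)^2 .$$

There are at most $2(n^3N^{2\delta-1})^{1/2}$ other blocks. Together they contain at most $Cn(nN^{6\delta-1})^{1/2}\le Cn$ indices, and we split them into single points. Take $\Pi_n$ to be averaging over the resulting blocks. The bound on $q_k$ follows from the min-max principle and $Q\ge N$, which also covers bounded $N$. ∎

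The next lemma converts this convexity into a bound on information. Sums over $s$ or $t$ will always run over $1,2,4,\dots$

**Lemma 2.** *Let $W$ be a random variable whose conditional density $p(W|\lambda)$ is positive and $C^1$ in $\lambda$, and let $S=\nabla_\lambda\log p(W|\lambda)$. For a matrix $B\ge0$ let $O=B^{1/2}\lambda+g$, with $g$ an independent standard Gaussian vector. Then*

$$I(\lambda;W\,|\,O)\le\mathbb E\langle S,(Q+B)^{-1}S\rangle+C/N,\tag{7}$$

$$I(\lambda;W)\le CL+\frac{C}{LN}\sum_s s^{-3/4}\,\mathbb E|P_{Ls}S|^2.\tag{8}$$

*Proof.* Let $\pi_O$ be the law of $\lambda$ given $O$, and $\nu$ its law given $(O,W)$. Put $\tilde\pi_O=\pi_Oe^{-\Theta}/Z_O$. By Jensen's inequality,

$$D(\nu\|\pi_O)=D(\nu\|\tilde\pi_O)-\mathbb E_\nu\Theta-\log Z_O\le D(\nu\|\tilde\pi_O)-\mathbb E_\nu\Theta+\mathbb E_{\pi_O}\Theta .$$

The last two terms cancel when we average over $(O,W)$. The measure $\tilde\pi_O$ satisfies (i) with the matrix $Q+B$, and $\nabla\log(d\nu/d\tilde\pi_O)=S+\nabla\Theta$. This gives (7).

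For (8) take $B=LNP_L$ and use $I(\lambda;W)\le I(\lambda;O)+I(\lambda;W|O)$. For $k\le L$, the variance inequality in (i) gives

$$\operatorname{Var}\langle v_k,\lambda\rangle\le q_k^{-1}+\mathbb P(\Omega^c)/N\le C/(Nk).$$

A Gaussian has the largest entropy for its variance, so

$$I(\lambda;O)\le\tfrac12\sum_{k\le L}\log(1+CL/k)\le CL.$$

The restriction on $L$ gives $L/n_0\le C(L/N)^{3/4}$. By Lemma 1, the eigenvalue of $LN(Q+B)^{-1}$ on $v_k$ is then at most $C\min(1,(L/k)^{3/4})$. Grouping the $k$ dyadically in (7) yields (8). ∎

We now bring in the other matrices. Let $u_i$ be the eigenvectors of $H_a$. The fluctuating force that the others exert on its $i$-th eigenvalue is measured by

$$\xi^a_i=(LN)^{-1/2}\,u_i^*\big(\nabla_a\Phi-\nabla\Phi_a(H_a)\big)u_i .$$

This vector is invariant under simultaneous conjugation. By (2), it is $\sqrt{LN}$-Lipschitz in each $H_b$ with $b\neq a$. It is also sub-Gaussian:

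$$\mathbb E\big[e^{\langle\theta,\xi^a\rangle}\,\big|\,H_a\big]\le e^{|\theta|^2/2}.\tag{9}$$

To see this, shift $H_a$ by $-A$ and use (2) in the form

$$\Phi(H_a-A,\cdot)\le\Phi-\langle A,\nabla_a\Phi\rangle+\tfrac12LN|A|^2.$$

Integrating over the other matrices, and then using the convexity of $\Phi_a$, gives

$$\mathbb E\big[e^{\langle A,\nabla_a\Phi\rangle}\big|H_a\big]\le e^{LN|A|^2/2+\Phi_a(H_a)-\Phi_a(H_a-A)}\le e^{LN|A|^2/2+\langle A,\nabla\Phi_a\rangle}.$$

The choice $A=(LN)^{-1/2}\sum_i\theta_iu_iu_i^*$ proves (9).

Inserting (9) directly in (8) gives a bound that grows with $N$. The gain comes from the fact that the spectra alone predict very little of the force. We prove this by applying Lemma 2 to noisy measurements of the force itself.

*Proof of Theorem 1.* Define

$$Y^a_t=P_{Lt}\,\xi^a+g^a_t,\qquad j(t)=\frac1L\max_aI(Y^a_t;\Lambda_{-a}\,|\,\lambda^a),\qquad\Sigma=\sum_tt^{-3/4}j(t).$$

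The $g^a_t$ are standard Gaussian vectors in the range of $P_{Lt}$, independent of each other and of the matrices. Condition on all the matrices and compare with pure noise. This shows that any information carried by $Y^a_t$, conditional or not, about the matrices or the other $Y$'s is at most

$$\tfrac12\mathbb E|P_{Lt}\xi^a|^2\le\tfrac12\min(Lt,N).\tag{10}$$

In particular $j(t)\le t$, and $\Sigma$ is finite for each $N$.

Fix $b\ne a$ and take $W=(\Lambda_{-b},Y^a_t)$. We also allow $t=0$, meaning that $Y^a_t$ is omitted. Since $W$ is invariant, we may compute $p(W|\lambda^b=x)$ with $H_b=\operatorname{diag}x$. Up to factors that do not depend on $x$, it is an integral of

$$\exp\big(-\Phi+\Phi_b(\operatorname{diag}x)-\tfrac12|Y^a_t-P_{Lt}\xi^a|^2\big)$$

over the eigenvectors of the other matrices. It is therefore positive and $C^1$ in $x$, and its logarithmic gradient is

$$S=\sqrt{LN}\;\mathbb E\big[-\xi^b+\mathsf M^{\mathsf T}g^a_t\,\big|\,\Lambda,Y^a_t\big],\qquad \mathsf M=(LN)^{-1/2}\,\partial_x(P_{Lt}\xi^a).\tag{11}$$

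The matrix $\mathsf M$ has norm at most one and rank at most $Lt$, and it is independent of $g^a_t$. Hence

$$\mathbb E|P_{Ls}\mathsf M^{\mathsf T}g^a_t|^2\le L\min(s,t).$$

For the first term of (11), note from (9) that $\mathbb E[e^{\langle\theta,Y^b_s\rangle}|\lambda^b]\le e^{|\theta|^2}$. If a law $\pi'$ satisfies such a bound, the variational formula for entropy shows that the mean of any other law $\nu'$ has squared norm at most $4D(\nu'\|\pi')$. Apply this to the laws of $Y^b_s$ given $\lambda^b$ and given $(\lambda^b,W)$. Using the chain rule and (10), we obtain

$$\begin{aligned}\mathbb E\big|\mathbb E[P_{Ls}\xi^b\,|\,\Lambda,Y^a_t]\big|^2&\le4I(Y^b_s;\Lambda_{-b}\,|\,\lambda^b)+4I(Y^b_s;Y^a_t\,|\,\Lambda)\\&\le4Lj(s)+2L\min(s,t).\end{aligned}$$

Altogether,

$$\frac1{LN}\,\mathbb E|P_{Ls}S|^2\le CL\big(j(s)+\min(s,t)\big).\tag{12}$$

Since $\sum_ss^{-3/4}\min(s,t)\le Ct^{1/4}$, inequality (8) becomes

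$$I(\lambda^b;\Lambda_{-b},Y^a_t)\le CL\,(1+t^{1/4}+\Sigma).\tag{13}$$

On the other hand, revealing the spectra in $\Lambda_{-a}$ one at a time gives

$$I(Y^a_t;\Lambda_{-a}\,|\,\lambda^a)\le\sum_{b\ne a}I(\lambda^b;\Lambda_{-b},Y^a_t).$$

Thus $j(t)\le C(t^{1/4}+\Sigma)$. Combined with $j(t)\le t$, this gives $j(t)\le Ct^{1/4}+C\min(t,\Sigma)$. Summing over $t$,

$$\Sigma\le C\sum_tt^{-1/2}+C\sum_tt^{-3/4}\min(t,\Sigma)\le C+C\,\Sigma^{1/4}.$$

As $\Sigma$ is finite, it is bounded by a constant, and so

$$j(t)\le Ct^{1/4}.\tag{14}$$

Finally $\mathcal T_N\le\sum_bI(\lambda^b;\Lambda_{-b})$, and (13) with $t=0$ completes the proof. ∎

The same estimates show that the information sits in the slow modes.

*Proof of Theorem 2.* Take $\varepsilon=1/2$, and let constants depend on $L$. Relative entropy decreases under measurable maps and is lower semicontinuous under weak convergence. Hence $\liminf\mathcal T_N\ge\mathcal T^{(K)}$ for every $K$, and $\mathcal T_\infty$ is finite by Theorem 1.

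For the upper bound fix $n$. For large $N$ no block in Lemma 1 is split, so $\Pi_n$ averages over $n$ blocks, and the ratios $|B_h|/N$ have positive limits. Put $O^a=\sqrt{Nn}\,\Pi_n\lambda^a+g^a$, with independent Gaussian noises in the range of $\Pi_n$. Replacing the $\lambda^a$ by the $O^a$ one at a time gives

$$\mathcal T_N-\mathcal T(O)\le\sum_aI(\lambda^a;\Lambda_{-a}\,|\,O^a).$$

Lemma 1 implies $Q+Nn\Pi_n\ge c(Q+Nn)$ and $q_k\ge cNk^{3/4}$. We use (7), then (12) with $t=0$, then (14), to find

$$\mathcal T_N-\mathcal T(O)\le C\sum_s\min(n^{-1},s^{-3/4})\,s^{1/4}+C/N\le Cn^{-2/3}+C/N.\tag{15}$$

It remains to show that $\limsup\mathcal T(O)\le\mathcal T_\infty$. Up to a deterministic shift, $O^a$ consists of the $n$ numbers

$$(Nn/|B_h|)^{1/2}Z^a_h+\text{noise},\qquad Z^a_h=\sum_{i\in B_h}(\lambda^a_i-\mathbb E\lambda^a_i).$$

By the Poincaré inequality, $\operatorname{Var}Z^a_h\le1$ and $\operatorname{Var}\lambda^a_i\le1/N$. By (6) and the assumption on the trace, $\|H_a\|$ has bounded moments of all orders.

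From any subsequence we may therefore extract one along which $(Z,\chi_N)$ converges in law and $\mathbb E\lambda^a_{\lceil\theta N\rceil}\to x_a(\theta)$ for $0<\theta<1$. By (6), $x_a$ is bounded and strictly increasing. For a polynomial $f$, the Poincaré inequality gives

$$\operatorname{Var}\big(Z^a_h-\operatorname{tr}f(H_a)\big)\le\frac1N\,\mathbb E\sum_i\big(1_{B_h}(i)-f'(\lambda^a_i)\big)^2\longrightarrow\int_0^1\big(1_{I_h}(\theta)-f'(x_a(\theta))\big)^2d\theta,$$

where $I_h$ is the limit of $B_h/N$. Because $x_a$ is bounded and injective, a suitable $f$ makes the integral as small as we please. The limit of $Z^a_h$ thus lies in the closed linear span of the $\chi^a_k$.

The limit of each $O^a$ is then a function of $\chi^a$ and of its own noise, so the limiting vectors have total correlation at most $\mathcal T_\infty$. The centered vectors $O$ have fixed dimension and bounded second moments. Their densities, being Gaussian convolutions, are uniformly bounded and converge pointwise. Their joint and marginal entropies therefore converge, and $\limsup\mathcal T(O)\le\mathcal T_\infty$. Letting $n\to\infty$ in (15) proves the first limit in (3).

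For the second, write

$$D(\nu_N\|\nu_N^{K,M})=\mathcal T_N-\mathbb E_{\nu_N}\log r_{K,M}(\chi_N)+\log\mathbb E_{\nu_N^\otimes}r_{K,M}(\chi_N).$$

The function $\log r_{K,M}$ is bounded and continuous, so each term converges as $N\to\infty$. When $M\to\infty$, the two expectations tend to $\mathcal T^{(K)}$ and $1$ by dominated convergence. ∎

We turn to the ensemble (5). Two things must be checked: that unbounded second derivatives do no harm, and that the Gaussian limit exists. For the latter we combine a Stein kernel argument, as in [15], with the Langevin method of [16].

*Proof of Theorem 3.* Let $X$ be the list of matrices in (5), and let $\Phi$ now denote their action, so that $\nabla^2\Phi\ge cN$. Modify each potential outside $[-R,R]$ so that its second derivative is $c$ plus a nonnegative smooth function of compact support.

For large $R$, both actions have the same minimizer $X^*$, a list of scalar matrices independent of $N$. For both laws $\mathbb E|X-X^*|^2\le CN$. By invariance $\mathbb EX$ is a list of scalar matrices, so its norms are bounded independently of $R$ and $N$. Gaussian concentration and a net on the unit sphere give

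$$\mathbb P(\|X_r-\mathbb EX_r\|>y)\le2\cdot9^{2N}e^{-cNy^2/8}.$$

We can thus fix $R$ so that the event $E$ that all norms are at most $R$ fails with probability at most $e^{-N}$ under both laws. The two laws agree when conditioned on $E$.

Conditioning on the indicator of $E$ changes $I(\lambda^1;\lambda^2)$ by at most the entropy of that indicator, which tends to zero. Choose a sufficiently wide Gaussian law $\mathbb G$ for $X$ under which $H_1$ and $H_2$ are independent. Either law satisfies $d\mathbb P/d\mathbb G\le e^{CN^2}$, so

$$\mathbb P(E^c)\,I(\lambda^1;\lambda^2|E^c)\le\mathbb P(E^c)\big(CN^2-\log\mathbb P(E^c)\big)\to0 .$$

Hence $\mathcal T_N$ converges to the same limit for the two laws if it converges for the modified one. The same holds for the law of $\chi_N$. The second limit in (3) used only these two facts, so we may work with the modified potentials.

The map $X\mapsto(H_1,H_2)$ is linear and onto. By (i), the pair satisfies (2) after rescaling, with $L$ independent of $N$. Only the Gaussian limit remains to be proved.

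If $V''(x)=c+\int\hat w(p)e^{ipx}dp$, the Hessian of $\operatorname{tr}V$ at a matrix $X_r$ is

$$Y\mapsto cY+\int dp\,\hat w(p)\int_0^1d\theta\;e^{i\theta pX_r}\,Y\,e^{i(1-\theta)pX_r}.\tag{16}$$

Thus $A(X)=\nabla^2\Phi(X)/N$ satisfies $c\le A\le C$ and $\|A(X)-A(X')\|\le C|X-X'|$. The diffusion

$$dX_t=-N^{-1}\nabla\Phi(X_t)\,dt+\sqrt{2/N}\,dB_t$$

is reversible for $e^{-\Phi}$. Trajectories with the same noise approach each other at rate $e^{-ct}$. The Jacobian $R_t$ of the flow solves $\dot R_t=-A(X_t)R_t$. By Duhamel's formula, both its norm and its Lipschitz constant in the starting point are at most $Ce^{-ct}$.

By the tail bound on the norms, it suffices to treat $F=\sum_a\operatorname{tr}f_a(H_a)$ with $f_a$ real, smooth and compactly supported. Then $|\nabla F|\le C\sqrt N$ and $\|\nabla^2F\|\le C$. Put $F_t(x)=\mathbb E_xF(X_t)$. The gradient $\nabla F_t=\mathbb E_x[R_t^{\mathsf T}\nabla F(X_t)]$ has norm and Lipschitz constant at most $C\sqrt Ne^{-ct}$. Consequently

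$$\Xi=\frac1N\int_0^\infty\langle\nabla F,\nabla F_t\rangle\,dt$$

is bounded and $C$-Lipschitz, so $\operatorname{Var}\Xi\le C/N$. Integration by parts gives $\operatorname{Cov}(F,\psi(F))=\mathbb E[\Xi\,\psi'(F)]$. The characteristic function $\phi$ of $F-\mathbb EF$ therefore obeys

$$\phi'(y)=-y\,\mathbb E\Xi\,\phi(y)+O(|y|N^{-1/2}).$$

So $F-\mathbb EF$ has a Gaussian limit provided $\mathbb E\Xi$ converges.

For the stationary process,

$$\mathbb E\Xi=\int_0^\infty N^{-1}\mathbb E\langle R_t\nabla F(X_0),\nabla F(X_t)\rangle\,dt,$$

and the integrand is at most $Ce^{-ct}$. Expand $R_t$ in its time-ordered series and insert (16). By dominated convergence, it is enough to prove convergence of the expected normalized trace of a fixed word in bounded Lipschitz functions of the matrices at finitely many times.

Such a trace is Lipschitz for the norm $N^{-1/2}|\cdot|$. In that norm, and uniformly in $N$, the stationary process is approximated in mean square by an Euler scheme started from zero in the distant past. The scheme is built from finitely many independent GUE matrices by linear combinations and continuous functional calculus. Its normalized traces converge by polynomial approximation and Voiculescu's asymptotic freeness theorem [17]. ∎

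The smoothed correlation, which by (4) fixes the information, can be written down in the two limits considered in [1]: (A) $\mu=\infty$ and (B) $\mu=0$. Assume $s_1s_2\neq0$. In both limits the ingredients are independent one-matrix models with convex potentials. For each of these, the centered traces converge in moments to a Gaussian family with $\mathcal C=-\log(1-J(z)J(w))$ [18]. We write $J_\varphi$ and $J_{0a}$ for the corresponding functions.

Let $G_a(z)$ be the limit of $N^{-1}\operatorname{tr}(z-H_a)^{-1}$, with similar notation for the ingredients. The law of free addition provides series $\omega_a,\omega_a'=z+O(1)$ with

$$G_a=G_{H_{0a}}(\omega_a)=G_{s_a\varphi}(\omega_a'),\qquad\omega_a+\omega_a'=z+1/G_a .$$

Define

$$x_a=[G_a(\omega_a-H_{0a})]^{-1}-1,\qquad y_a=[G_a(\omega_a'-s_a\varphi)]^{-1}-1.$$

These series are $O(1/z)$, and their limiting normalized trace $\tau$ is zero. Direct multiplication gives the factorization, familiar from [19],

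$$z-H_a=G_a\,(\omega_a-H_{0a})\,(1-x_ay_a)\,(\omega_a'-s_a\varphi).$$

The trace of the logarithm thus fluctuates as a sum of three terms. We apply second-order freeness [4], which holds for independent invariant families whose traces have Gaussian limits in moments. It states that the three terms are asymptotically uncorrelated with one another, and that

$$\operatorname{Cov}\big(\operatorname{tr}(x_ay_a)^k,\operatorname{tr}(x_by_b)^l\big)\to\delta_{kl}\,k\,\big[\tau(x_ax_b)\,\tau(y_ay_b)\big]^k .$$

Here quantities with the first index are evaluated at $z$ and those with the second at $w$. Put $\zeta_a=J_\varphi(\omega_a'/s_a)$ and $\eta_a=J_{0a}(\omega_a)$. Whenever $H_{0a}=H_{0b}$, we obtain

$$\mathcal C_{ab}=-\log(1-\zeta_a\zeta_b)-\log(1-\eta_a\eta_b)-\log\big(1-\tau(x_ax_b)\,\tau(y_ay_b)\big).\tag{17}$$

For a single sum with fixed spectra, the last term is the covariance found in [20].

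In case (A), formula (17) gives all the $\mathcal C_{ab}$. For Gaussian ingredients, $\tau(x_ax_b)=\eta_a\eta_b/(1-\eta_a\eta_b)$, and likewise for $y$ and $\zeta$. The three terms then combine to $-\log(1-\eta_a\eta_b-\zeta_a\zeta_b)$, which is (1). For non-Gaussian potentials with bounded second derivatives, and bounded $s_a$, the condition number is $O((s_1-s_2)^{-2})$. Theorem 1 then gives

$$I(\lambda^1;\lambda^2)\le C\,(s_1-s_2)^{-2}\qquad\text{for }|s_1-s_2|\ge N^{-1/2+\varepsilon}.$$

This reaches to within $N^\varepsilon$ of the scale on which the correlations of [6] set in.

In case (B), formula (17) gives $\mathcal C_{11}$ and $\mathcal C_{22}$. Since $H_{01}$ and $H_{02}$ are independent, the cross term reduces to

$$\mathcal C_{12}=-\log\big(1-\zeta_1(z)\zeta_2(w)\big).\tag{18}$$

This decides the conjecture of [1], whose failure is in keeping with the non-universality found in [2]. *If $\mu=0$ and $H_{01},H_{02}$ are Gaussian, then (1) holds, for some constant $u$ and some choice of intervals, if and only if the limiting density of $\varphi$ is a semicircle.*

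Indeed, (1) and (18) force $\zeta_1$ to be a nonzero multiple of $J_1$. Then $z$ is a linear combination of $1$, $\zeta_1$ and $1/\zeta_1$. So is $y=\omega_1'/s_1$, by the definition of $J_\varphi$. For centered Gaussian $H_{01}$, with limiting second moment $v>0$, the law of addition reads $z=s_1y+(v/s_1)G_\varphi(y)$. Hence $G_\varphi(y)$ is such a combination too. It vanishes at $\zeta_1=0$, so it is proportional to $J_\varphi(y)$, which characterizes the semicircle. Conversely, for a semicircle the $\zeta_a$ are those of the Gaussian model. Any convex quartic $V$ is therefore a counterexample. For a non-quadratic $H_{0a}$ or $\varphi$, it is (17) and (18) that enter (4).

The Gaussian case also shows that Theorem 1 has the right order. For two GUE matrices with entrywise correlation $e^{-u}$, the condition number is $L=\coth(u/2)$, and (1) gives $\sigma_k=e^{-ku}$. Then (4) yields

$$\mathcal T_\infty=-\tfrac12\sum_{k\ge1}\log(1-e^{-2ku})\sim\frac{\pi^2}{48}\,L\qquad(L\to\infty).$$

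Theorem 1 restricts what can be learned from the spectra at finite $N$. For every event $E$ defined by the eigenvalues, the entropy inequality gives

$$\nu_N(E)\le\frac{CL+\log2}{\log\big(1/\nu_N^\otimes(E)\big)} .$$

At fixed $L$, an event that is rare for independent spectra is therefore rare for the coupled ones. No test based on the eigenvalues detects the coupling with both error probabilities tending to zero.

Our proofs use both invariance and convexity. They do not cover the Wigner class, potentials with several wells, or values of $L$ of order $N$.

In conclusion, the particular form (1) does not survive in the trace class, but the smoothed correlation does more than was asked of it in [1]. For uniformly convex potentials and at every coupling, it accounts for the entire dependence between the two spectra as $N\to\infty$.
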